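# Two-sided moment estimates for U-statistics, Poisson integrals and quadratic forms without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants and for every $p\ge2$, the $L_p$ norm of every canonical U-statistic of order two, every double Poisson integral, and every diagonal-free quadratic form in independent centered random variables. The formulas are deterministic and require no regularity of the kernel or of the distributions. For U-statistics and Poisson integrals the answer involves operator norms of the pointwise powers of the kernel. In every order we prove a two-sided variational formula in terms of product changes of measure.

## 1. Introduction and results

Throughout, $p\ge2$ and $a'$ is the exponent conjugate to $a$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means comparison in both directions with absolute constants.

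Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $\mu$ and empirical measure $\mu_n$. Major [Ma] studied the tails of
$$J_{n,d}(f)=\frac{n^{d/2}}{d!}\int' f\,d(\mu_n-\mu)^{\otimes d},$$
where the prime omits the diagonals. His statistical applications needed $d=2$. The core of the problem is the size of the $p$-th moment of a canonical (completely degenerate) U-statistic, uniformly in $p$.

**Previous results.** In order one, Latała [L97] gave a complete answer. For independent symmetric $\zeta_i$ and $q\ge2$,
$$\Big\|\sum\zeta_i\Big\|_q\asymp\inf\Big\{t>0:\sum_i\log E|1+\zeta_i/t|^q\le q\Big\}.\tag{1}$$
If the variables are also identically distributed, then
$$\Big\|\sum_{i\le k}\zeta_i\Big\|_q\asymp\sup\Big\{\frac qr\Big(\frac kq\Big)^{1/r}\|\zeta_1\|_r:\ \max(2,q/k)\le r\le q\Big\}.\tag{2}$$

In higher order the known results are of three kinds.

* *Upper bounds for general kernels.* The bounds of Arcones–Giné [AG] and Major were refined by Giné–Latała–Zinn [GLZ], Houdré–Reynaud-Bouret [HR] and Adamczak [Ad]. Adamczak–Kutek [AK] treat Poisson integrals, and Dai–He–Wang–Zhu [DHWZ] obtain logarithmic improvements for sparse chaoses. These bounds cannot be reversed in general.
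* *Two-sided bounds with constants depending on $p$* [KN, GLZ].
* *Two-sided bounds, uniform in $p$, for special distributions.* These cover Gaussian variables [L06], log-concave tails [L99, AL] and log-convex tails [KL]. Meller [Me] recently treated chaoses of all orders in variables satisfying $\|X\|_{2q}\le K\|X\|_q$, with constants depending on $K$.

The constant $K$ is unbounded over sparse Bernoulli variables, which are the building blocks of general U-statistics and Poisson integrals. Adamczak and Kutek [AK] state the two-sided problem for Poisson integrals as open. To my knowledge it was open already in order two.

Theorems A and B below solve it in order two. Theorem C is a two-sided formula in every order. It is variational, and I do not obtain a closed formula for $d\ge3$.

### 1.1 U-statistics and Poisson integrals

Let $m$ be a $\sigma$-finite measure. For a kernel $W$ and $1\le a,b<\infty$, let
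$$\|W\|_{a,b}=\sup\Big\{\iint W(x,y)\varphi(x)\chi(y)\,dm\,dm:\ \|\varphi\|_{L_{a'}(m)}\le1,\ \|\chi\|_{L_{b'}(m)}\le1\Big\}.$$
The test functions are bounded and have supports of finite measure. This is the norm of the integral operator $W:L_{b'}\to L_a$.

Call a real triple $(r,s,t)$ *allowed* if $2\le r\le\min(s,t)$, $\max(s,t)\le p$ and $st\le pr$. Define
$$\boxed{A_p(h;m)=\sup_{2\le s,t\le p}\frac{p^2}{st}\,\|h\|_{s,t}\;+\sup_{(r,s,t)\ \mathrm{allowed}}\frac pr\Big(\frac p{st}\Big)^{1/r}\big\||h|^r\big\|_{s/r,\,t/r}^{1/r}.}$$

**Theorem A.** *Let $h$ be a symmetric square-integrable kernel.*

*(i) If $\int h(x,\cdot)\,d\mu=0$ for almost all $x$, then for all $n\ge2$ and $p\ge2$,*
$$\Big\|\sum_{i\ne j\le n}h(\xi_i,\xi_j)\Big\|_p\asymp A_p\Big(h;\ \frac np\,e^{-p/n}\mu\Big).$$

*(ii) The double Wiener–Itô integral of $h$ with respect to a compensated Poisson process of intensity $\Lambda$ satisfies*
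$$\|I_2(h)\|_p\asymp A_p(h;\Lambda/p).$$

For $p\le n$, the choices $s=t=2$ and $(r,s,t)=(2,2,2)$ give the Gaussian terms $pn\|h\|_{L_2(\mu)\to L_2(\mu)}$ and $\sqrt p\,n\|h\|_{L_2(\mu^2)}$. The triples with $r=\min(s,t)$ give mixed Lebesgue norms of $h$.

**The remaining triples are indispensable.** Let $\mu$ be uniform on $\{\pm1\}\times\mathbb F_2^D$, let $h((\varepsilon,x),(\eta,y))=\varepsilon\eta(-1)^{x\cdot y}$, and take $p=n^2$. The $L_2$ operator norm of $h$ is $2^{-D/2}$, so by interpolation the first supremum tends to $0$ as $D\to\infty$. The terms with $r=\min(s,t)$ are at most $(n^2/r)(ne^{-n})^{1/r}\le Cn$. But the triple $(2,n,n)$ contributes $cn^2$.

For Major's integral, assume as he does that $\mu$ is non-atomic. Write a symmetric $f\in L_2(\mu^2)$ as $f(x,y)=h(x,y)+g(x)+g(y)+f_0$, with $h$ canonical and $g$ centered. Let $A_p$ be the quantity in Theorem A(i).

**Corollary.** *We have $n\|J_{n,2}(f)\|_p\asymp A_p+\|\sum_i g(\xi_i)\|_p+n|f_0|$, and the middle term is given by (2). If $|f|\le1$ and $A_p\ge n$, then*
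$$P\big(|J_{n,2}(f)|\ge CA_p/n\big)\le e^{-p},\qquad P\big(|J_{n,2}(f)|\ge cA_p/n\big)\ge e^{-Cp}.$$

### 1.2 Quadratic forms in arbitrary independent variables

By *sparse signs with weights* $\lambda_i\in(0,1]$ we mean independent symmetric variables $X_i\in\{-1,0,1\}$ with $P(X_i\ne0)=\lambda_i$. Let $Y$ be an independent copy of $X$, let $(a_{ij})$ be any finite real matrix, and put $Q=\sum a_{ij}X_iY_j$. Define
$$\psi(u)=|u|\log(1+|u|),\qquad H_\lambda(u)=\sum_i\lambda_i\psi(u_i/\lambda_i),$$
$$B_q(\lambda)=\{u:\ |u_i|\le\min(1,e^q\lambda_i)\text{ for all }i,\ \ H_\lambda(u)\le q\}.$$
The set $B_q(\lambda)$ is convex and is preserved by decreasing the absolute values of coordinates.

A *$q$-profile* is a vector $x=\lambda\vee|u|$ with $u\in B_q(\lambda)$. It satisfies
$$\lambda_i\le x_i\le\min(1,e^q\lambda_i),\qquad\sum_i x_i\log(x_i/\lambda_i)\le q.\tag{3}$$

We use three quantities. The first is
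$$\Gamma_q=\sup\Big\{\sum a_{ij}u_iv_j:\ u,v\in B_q(\lambda)\Big\}.$$
The second, $\Delta_q$, is the supremum of $\sum a_{ij}x_i\beta_{ij}$ over $q$-profiles $x,y$ and matrices $\beta$ whose rows $\beta_i$ satisfy:

* (a) $\beta_i\in B_{q_i}(y)$ for every $i$, where $q_i=\min(q,\log(e/x_i))$;
* (b) $\sum_i x_iH_y(\beta_i)\le q$;
* (c) $\sum_j|\beta_{ij}|\log(y_j/\lambda_j)\le q$ for every $i$.

The third involves only linear forms, so it is evaluated by (1):
$$D_q=\Big(\sum_i\lambda_i\Big\|\sum_ja_{ij}X_j\Big\|_q^q+\sum_j\lambda_j\Big\|\sum_ia_{ij}X_i\Big\|_q^q\Big)^{1/q}.$$

**Theorem B.** *(i) For all weights and matrices,*
$$\|Q\|_p\asymp\Gamma_p+\Delta_p+\max_{2\le q\le p}D_q.\tag{4}$$

*(ii) Let $\zeta_i$ be arbitrary independent centered variables, and let $(a_{ij})$ be symmetric with zero diagonal. Then $\|\sum a_{ij}\zeta_i\zeta_j\|_p$ is comparable to the right side of (4) for the weights and matrix*
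$$\lambda_{(i,k)}=P(2^k\le|\zeta_i|<2^{k+1}),\qquad a_{(i,k),(j,l)}=2^{k+l}a_{ij}\qquad(k,l\in\mathbb Z).$$
*Here indices of weight zero are omitted, and the right side of (4) means its supremum over finite subarrays.*

### 1.3 All orders

Let $X_i^k$ ($i\le n$, $k\le d$) be independent variables with values in standard Borel spaces. Let
$$U=\sum_{i_1,\dots,i_d}h_{i_1\dots i_d}(X^1_{i_1},\dots,X^d_{i_d}),$$
where the kernels lie in $L_p$ and are centered in each argument. For $V\ge0$ put
$$\mathcal M_kV=\sup_L\frac{E_k[LV]}{\|L\|_{p'}}.$$
Here $E_k$ integrates the $k$-th sample, and $L=\prod_iL_i(X_i^k)$ ranges over **product** probability densities in $L_{p'}$.

**Theorem C.**
$$\mathcal M_1\cdots\mathcal M_d|U|\ \le\ \|U\|_p\ \le\ C^d\,\mathcal M_1\cdots\mathcal M_d|U|.$$
*If each sample is i.i.d. and the kernel does not depend on the indices, densities with equal factors suffice.*

Thus every high moment is attained, up to $C^d$, by a first moment under a change of measure that keeps each sample independent given the previous ones.

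**Method and credit.** The key step, Proposition 4, selects a good change of measure for each value of the other variables and then averages these choices. It is related in spirit to the PAC-Bayesian arguments in [AA, Me] and to sifting in [KM]. The quantity $\Delta_q$ resembles the Bethe approximation in statistical physics. Lemma 1 is classical, as is the passage from a conditioned measure to the product of its marginals in Lemma 3.

## 2. Sums of independent variables

The function $\psi$ is even and convex, and $\psi(Ku)\le K^2\psi(u)$ for $K\ge1$. Also $u\log u-u+1\asymp\psi(u-1)$ for $u\ge0$. For a probability density $L$ write $\operatorname{Ent}L=EL\log L$. Then
$$\operatorname{Ent}L\asymp E\psi(L-1),\qquad E\psi(g-Eg)\le4E\psi(g).\tag{5}$$
For independent $Y_j$ we have the standard superadditivity of entropy:
$$\sum_j\operatorname{Ent}E[L\mid Y_j]\le\operatorname{Ent}L.\tag{6}$$
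Since $u\log u\ge-1$, Markov's inequality gives, for $t>0$,
$$E[L1_{\{L>e^t\}}]\le(\operatorname{Ent}L+1)/t.\tag{7}$$

**Lemma 1.** *Let $q\ge1$. A sum $S=\sum\zeta_i$ of independent centered variables satisfies $\|S\|_{2q}\le C\|S\|_q+C\|\max_i|\zeta_i|\|_{2q}$. If $F=\sum f_{ij}(X_i,Y_j)$ has independent arguments and each $f_{ij}$ is centered in each argument, then*
$$\|F\|_{2q}\le C\Big(\|F\|_q+\Big\|\max_i\Big|\sum_jf_{ij}\Big|\Big\|_{2q}+\Big\|\max_j\Big|\sum_if_{ij}\Big|\Big\|_{2q}\Big).\tag{8}$$

*Proof.* By symmetrization we may assume that the $\zeta_i$ are symmetric. Hoffmann-Jørgensen's inequality [LT, §6.2] states that
$$P(|S|>3t)\le4P(|S|>t)^2+P(\max|\zeta_i|>t).$$
Integrate against $2qt^{2q-1}dt$ and use $t^qP(|S|>t)\le E|S|^q$. This gives $3^{-2q}E|S|^{2q}\le8(E|S|^q)^2+E\max|\zeta_i|^{2q}$, which is the first claim.

For (8), apply the first claim in $X$. Then use Minkowski's inequality $\|\|F\|_{L_q(X)}\|_{L_{2q}(Y)}\le\|\|F\|_{L_{2q}(Y)}\|_{L_q(X)}$ and apply the first claim in $Y$. ∎

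Call a product density $L=\prod L_j(Y_j)$ *$\kappa$-admissible* if $L_j\le e^{\kappa p}$ for every $j$ and $\operatorname{Ent}L\le\kappa p$.

**Lemma 2.** *If $L$ is $\kappa$-admissible, then $\|L\|_{p'}\le C_\kappa$. Moreover, for every $V\ge0$ and every event $G$,*
$$E[LV1_G]\le C_\kappa\|V\|_p\,(E[L1_G])^{1/4}.$$

*Proof.* Put $\delta=2/(p-1)\le4/p$. Comparing second derivatives gives, on $[0,e^{\kappa p}]$,
$$u^{1+\delta}-1-(1+\delta)(u-1)\le\frac{12e^{4\kappa}}p\,(u\log u-u+1).$$
Hence $EL_j^{1+\delta}\le1+C_\kappa(\operatorname{Ent}L_j)/p$, and so $EL^{1+\delta}\le C_\kappa$. Since $1+\delta=2p'-1$, Cauchy–Schwarz gives $E[L^{p'}1_G]\le C_\kappa(E[L1_G])^{1/2}$. Now apply Hölder's inequality and $p'\le2$. ∎

**Lemma 3.** *There is an absolute constant $\kappa_0$ such that every sum $S=\sum z_j(Y_j)$ of independent centered variables in $L_p$ has a $\kappa_0$-admissible density $L$ with*
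$$\|S\|_p\le C|E[LS]|+C\Big(\sum_j\|z_j\|_p^p\Big)^{1/p}.$$

*Proof.* Apply Lemma 1 with $q=p/2$. Either the last term dominates, and we take $L=1$, or $\|S\|_p\le C\|S\|_{p/2}$. In the second case, the Paley–Zygmund inequality for $|S|^{p/2}$ shows that one of the two events $G=\{\pm S\ge c\|S\|_p\}$ has probability at least $e^{-\kappa_0p}$.

Put $L_j=P(G\mid Y_j)/P(G)$. By (6), $L=\prod L_j$ is $\kappa_0$-admissible. Since $S$ is a sum of functions of single variables, $E[LS]=E[S\mid G]$. ∎

## 3. The key step and the proof of Theorem C

Let $\omega$ be independent of the independent variables $Y_j$. Let $F=\sum_jz_j(Y_j,\omega)$, where each $z_j\in L_p$ is centered in $Y_j$. Put $N(Y)=\|F(Y,\cdot)\|_p$, so that $\|N\|_p=\|F\|_p$.

**Proposition 4.** *With the supremum taken over $\kappa_0$-admissible densities $L(Y)$,*
$$\|F\|_p\le C\sup_LE[LN]+C\Big(\sum_j\|z_j\|_p^p\Big)^{1/p}.$$

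*Proof.* Assume $\|F\|_p=1$. Put $a(\omega)=\|F(\cdot,\omega)\|_p$ and $b(\omega)=(\sum_j\|z_j(\cdot,\omega)\|_p^p)^{1/p}$. Lemma 3 gives a density $L_\omega$ for each $\omega$, and its construction is measurable in $\omega$.

Let $M_\omega=L_\omega1_{\{L_\omega\le e^{Kp}\}}$. By (7) and Lemma 2,
$$E_Y[(L_\omega-M_\omega)|F|]\le CK^{-1/4}a(\omega).$$
For a large absolute constant $K$ we therefore have
$$a(\omega)\le CE_Y[M_\omega|F|]+Cb(\omega).$$
Multiply by $a^{p-1}$, integrate in $\omega$, and apply Hölder's inequality in $\omega$. In terms of the probability measure $d\pi=a^p\,dP_\omega$, this gives
$$1\le CE_Y\Big[N\Big(\int M_\omega^{p'}d\pi\Big)^{1/p'}\Big]+C\|b\|_p.$$
Since $M_\omega^{p'}\le e^{Kp'}L_\omega$,
$$\Big(\int M_\omega^{p'}d\pi\Big)^{1/p'}\le e^K\Big(1+\int L_\omega\,d\pi\Big).$$
The density $1$ and all the $L_\omega$ are $\kappa_0$-admissible, so Fubini's theorem finishes the proof. ∎

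**Proof of Theorem C.** The lower bound is Hölder's inequality. For the upper bound it suffices, by induction on $d$, to prove $\|F\|_p\le C\mathcal MN$, where $\mathcal M$ acts on $Y$.

Put $w_j=\|z_j(Y_j,\cdot)\|_p$. By Proposition 4 and Lemma 2, it remains to show that
$$\sum_jEw_j^p=1\quad\Longrightarrow\quad\mathcal MN\ge c.$$

Let $\Psi=(\sum w_j^p)^{1/p}$. We first claim that $E[LN]\ge cE[L\Psi]$ for every product density with all $L_j\ge1/2$. Let $Y,\tilde Y$ be independent with density $L$, let $\varepsilon_j$ be independent signs, and write $\|\cdot\|$ for the $L_p$ norm in $\omega$. Symmetrization gives
$$2E[LN]\ge E\Big\|\sum\varepsilon_j\big(z_j(Y_j)-z_j(\tilde Y_j)\big)\Big\|.$$
Each $\tilde Y_j$ can be generated by tossing a fair coin and, on heads, sampling from the original law. Deleting the terms with tails decreases the right side. Jensen's inequality in the coins and in $\tilde Y$ then bounds it below by $\frac12E\|\sum\varepsilon_jz_j(Y_j)\|$. By Khintchine's inequality,
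$$E_\varepsilon\Big\|\sum\varepsilon_jz_j\Big\|\ge\Big\|E_\varepsilon\Big|\sum\varepsilon_jz_j\Big|\Big\|\ge c\Big\|\Big(\sum z_j^2\Big)^{1/2}\Big\|\ge c\Psi.$$
This proves the claim.

Let $R=\sum w_j^p1_{\{w_j\le1\}}$. If $ER\ge1/2$, then $ER^2\le2$ and Paley–Zygmund give $E\Psi\ge c$. In this case take $L=1$.

Otherwise put $\varphi_j=\frac12w_j^{p-1}1_{\{w_j>1\}}$ and $L_j=1-E\varphi_j+\varphi_j$. Then $\sum E\varphi_j\le1/2$, so $L_j\ge1/2$. Also $EL_j^{p'}\le1+\frac94Ew_j^p$, so $\|L\|_{p'}\le C$. Expanding the product and using $\Psi\ge w_j$,
$$E[L\Psi]\ge\sum_jE[\varphi_jw_j]\prod_{k\ne j}(1-E\varphi_k)\ge\tfrac18.$$
In both cases $\mathcal MN\ge c$. In the i.i.d. case all the densities constructed have equal factors. ∎

## 4. The upper bound in Theorem B(i)

In Sections 4 and 5, put $Z_i=\sum_ja_{ij}Y_j$ and $N(Y)=\|\langle Z,X\rangle\|_{L_p(X)}$.

Let $L$ be a $\kappa_0$-admissible density for $Y$, and put $w_j=\frac12E[|L_j-1||Y_j|]$. Jensen's inequality gives $\lambda_j\psi(2w_j/\lambda_j)\le E\psi(L_j-1)$. By (5), there is an absolute constant $\kappa\ge2$ such that
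$$w\in B_{\kappa p}(\lambda),\qquad|E[LY_j]|\le2w_j,\qquad E[L|Y_j|]\le\lambda_j+2w_j.\tag{9}$$
We fix this $\kappa$ from now on and take it to be a power of two. Lemma 3 and (9) give, for every vector $z$,
$$\|\langle z,X\rangle\|_p\le C\max_{\phi\in B_{\kappa p}(\lambda)}\langle z,\phi\rangle+C\Big(\sum\lambda_i|z_i|^p\Big)^{1/p}.\tag{10}$$

**Lemma 5.** *Let $Y_j\in\{-1,0,1\}$ be independent under $\nu$, with $\nu(Y_j\ne0)\le3y_j$. If $E_\nu|g|\le1$ and $\beta_j=\operatorname{Cov}_\nu(g,Y_j)$, then $H_y(\beta)\le CE_\nu\psi(g)$.*

*Proof.* Splitting $g$ into its positive and negative parts, we may assume $g\ge0$. Put $g_j=E_\nu[g\mid Y_j]-E_\nu g$. Since $|\beta_j|\le E_\nu|g_jY_j|$, Jensen's inequality gives $3y_j\psi(\beta_j/3y_j)\le E_\nu\psi(g_j)$. The density $1+g-E_\nu g$ has marginals $1+g_j$. So (5) and (6) give $\sum_jE_\nu\psi(g_j)\le CE_\nu\psi(g)$. ∎

**Proposition 6.** $\|Q\|_p\le C(\Gamma_{\kappa p}+\Delta_{\kappa p}+D_p)$.

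*Proof.* Put $q=\kappa p$. Proposition 4, with $\omega=X$, gives a product law $\nu$ for $Y$, with $\kappa_0$-admissible density, such that
$$\|Q\|_p\le CE_\nu N+CD_p.$$
With $w$ as in (9), $y=\lambda\vee w$ is a $q$-profile and $\nu(Y_j\ne0)\le3y_j$.

Let $\ell_j=\log(y_j/\lambda_j)$ and $T=\sum\ell_j|Y_j|$. By (3), $E_\nu T\le3q$. Put $G=\{T\le Kq\}$. By Markov's inequality and Lemma 2, $E_\nu[N1_{G^c}]\le CK^{-1/4}\|Q\|_p$. For a large absolute $K$ it follows that
$$\|Q\|_p\le CE_\nu[N1_G]+CD_p.$$

On $G$ let $\phi(Y)\in B_q(\lambda)$ maximize $\langle Z,\phi\rangle$, and off $G$ let $\phi=0$. Lemma 2 gives $E_\nu(\sum\lambda_i|Z_i|^p)^{1/p}\le CD_p$. Hence, by (10),
$$\|Q\|_p\le CE_\nu\langle Z,\phi\rangle+CD_p.$$

By convexity, $x=\lambda\vee E_\nu|\phi|$ is a $q$-profile. Put $g_i=\phi_i/x_i$ and $\beta_{ij}=\operatorname{Cov}_\nu(g_i,Y_j)$. Then
$$E_\nu\langle Z,\phi\rangle=\sum a_{ij}(E_\nu\phi_i)(E_\nu Y_j)+\sum a_{ij}x_i\beta_{ij}.$$
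By (9), the first sum is at most $2\Gamma_q$. For the second we check that $\beta/C$ satisfies (a)–(c). Note that $E_\nu|g_i|\le1$, $|g_i|\le e^{q_i}$ and $q_i\ge1$.

(a) We have $|\beta_{ij}|\le\min(2,6e^{q_i}y_j)$. By Lemma 5,
$$H_y(\beta_i)\le CE_\nu\psi(g_i)\le C\log(1+e^{q_i})\le Cq_i.$$

(b) Since $x_i\ge\lambda_i$,
$$\sum_ix_iH_y(\beta_i)\le CE_\nu\sum_i|\phi_i|\log(1+|\phi_i|/x_i)\le CE_\nu H_\lambda(\phi)\le Cq.$$

(c) Since $g_i$ vanishes off $G$,
$$\sum_j\ell_j|\beta_{ij}|\le E_\nu[|g_i|T]+E_\nu|g_i|\,E_\nu T\le Cq.$$

So the second sum is at most $C\Delta_q$. ∎

It remains to remove $\kappa$. By (8), $\|Q\|_{2q}\le C(\|Q\|_q+D_{2q})$ for $q\ge1$. If $p\ge2\kappa$, apply this $\log_2\kappa$ times and then use Proposition 6 at the exponent $p/\kappa$. If $p<2\kappa$, halve the exponent until it is at most $2$, and use $\|Q\|_2\le D_2$. This proves the upper bound in (4).

## 5. The lower bound in Theorem B(i), and part (ii)

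For sparse signs with weights $\lambda$, and for $|\phi_i|\le1$, define the product density $R^\phi=\prod R_i^\phi$ by
$$R_i^\phi=1-|\phi_i|+\frac{2|\phi_i|}{\lambda_i}1_{\{X_i=\operatorname{sgn}\phi_i\}}.$$
A direct computation and (5) give
$$E[R^\phi X_i]=\phi_i,\qquad\operatorname{Ent}R^\phi\le CH_\lambda(\phi).\tag{11}$$

**Lemma 7.** *If $|\phi_i|\le\min(1,e^{2p}\lambda_i)$ for all $i$, then for every $z$,*
$$|\langle z,\phi\rangle|\le C\big(1+H_\lambda(\phi)/p\big)^{1/p'}\|\langle z,X\rangle\|_p.$$

*Proof.* Put $\gamma=1/(p-1)\le1$. For $0<\theta\le1$ and $0\le u\le e^{2p}$,
$$\log(1+\theta u)\le C\theta^\gamma\log(1+u).$$
Indeed, this is clear if $u\le1$. If $\theta u\ge1$, then $\theta^\gamma\ge e^{-4}$. If $\theta u<1<u$, the left side is at most $(\theta u)^\gamma\le e^4\theta^\gamma$.

It follows that $H_\lambda(\theta\phi)\le C\theta^{p'}H_\lambda(\phi)$. For $\theta=(1+H_\lambda(\phi)/p)^{-1/p'}$, the density $R^{\theta\phi}$ is therefore $C$-admissible. Apply Lemma 2 to $\theta\langle z,\phi\rangle=E[R^{\theta\phi}\langle z,X\rangle]$. ∎

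Two applications of Lemma 7 give $\Gamma_p\le C\|Q\|_p$. For independent symmetric variables and $q\ge2$ we have $\sum E|\zeta_i|^q\le E|\sum\zeta_i|^q$. Used conditionally, this gives $D_q\le2\|Q\|_q\le2\|Q\|_p$ for $2\le q\le p$.

To bound $\Delta_p$, fix $p$-profiles $x,y$ and a matrix $\beta$ satisfying (a)–(c) with $q=p$. Let $\nu$ be the law of sparse signs with weights $y$. Put $\ell_j=\log(y_j/\lambda_j)$, $T=\sum\ell_j|Y_j|$ and $G=\{T\le9p\}$. By (3),
$$\ell_j\le p,\qquad E_\nu T\le p,\qquad d\nu/dP\le e^T.$$

**Lemma 8.** *For each $i$ there is a function $g_i(Y)$, vanishing off $G$, such that*
$$|g_i|\le Ce^{q_i},\quad E_\nu|g_i|\le C,\quad E_\nu\psi(g_i)\le CH_y(\beta_i),\quad E_\nu[g_iZ_i]\ge c\sum_j|a_{ij}\beta_{ij}|.$$

*Proof.* Drop the index $i$, and write $q=q_i\ge1$ and $H=H_y(\beta)\le q$. By symmetry we may assume $a_j,\beta_j\ge0$. For the last property it then suffices to have $E_\nu[gY_j]\ge c\beta_j$ for every $j$. Let $J=\{j:\beta_j>e^{q/2}y_j\}$.

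*Coordinates in $J$.* We have $\sum_Jy_j\le\sum_J\beta_j\le2H/q\le2$, and $y_j\le e^{-1/2}$ on $J$. Hence $\prod_J(1-y_j)\ge c$. Put
$$g^{(1)}=1_G\sum_{j\in J}\frac{\beta_j}{y_j}\,Y_j\,1_{\{Y_k=0\text{ for all }k\in J\setminus\{j\}\}}.$$
The summands have disjoint supports. So $|g^{(1)}|\le e^q$, $E_\nu|g^{(1)}|\le2$ and $E_\nu\psi(g^{(1)})\le H$.

The event $\{\sum_{k\notin J}\ell_k|Y_k|\le8p\}$ has probability at least $7/8$. Therefore $E_\nu[g^{(1)}Y_j]\ge c\beta_j$ for $j\in J$. For $j\notin J$ this expectation is zero by symmetry.

*Coordinates outside $J$.* Let $R=\prod_{j\notin J}R_j^{\theta\beta}$, formed with the weights $y$. By (11) and convexity, we can choose an absolute $\theta\in(0,1]$ so that $\operatorname{Ent}_\nu R\le H/8$. Every factor of $R$ is at most $3e^{q/2}$. Put
$$g^{(2)}=1_G\big(\min(R,3e^{q+4})-1\big).$$
Then $|g^{(2)}|\le Ce^q$, $E_\nu|g^{(2)}|\le2$ and $E_\nu\psi(g^{(2)})\le E_\nu\psi(R-1)\le CH$. For $j\in J$, symmetry gives $E_\nu[g^{(2)}Y_j]=0$.

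Fix $j\notin J$, and let $R^{(j)}$ and $T^{(j)}$ be $R$ and $T$ with the $j$-th coordinate omitted. Changing $Y_j$ from $-1$ to $1$ never decreases $g^{(2)}$. On the event
$$G_j=\{R^{(j)}\le e^{q/2+4},\ T^{(j)}\le8p\}$$
it increases $g^{(2)}$ by exactly $(2\theta\beta_j/y_j)R^{(j)}$. Thus
$$E_\nu[g^{(2)}Y_j]\ge\theta\beta_j\,E_\nu[R^{(j)}1_{G_j}].$$
Under the law $R^{(j)}\nu$, the first condition in $G_j$ fails with probability at most $(q/8+1)/(q/2+4)=1/4$, by (7). Under the same law, $T^{(j)}$ has mean at most $\sum\ell_k(y_k+\beta_k)\le2p$, by (c). So the second condition also fails with probability at most $1/4$. Hence $E_\nu[g^{(2)}Y_j]\ge\theta\beta_j/2$.

Take $g=g^{(1)}+g^{(2)}$. ∎

Now put $\phi_i=cx_ig_i$ with $c$ small. Since $x_ie^{q_i}\le\min(e,e^{2p}\lambda_i)$, Lemma 7 applies to $\phi(Y)$. By (3) and (b),
$$E_\nu H_\lambda(\phi)\le\sum_ix_i\big(E_\nu|g_i|\log(x_i/\lambda_i)+E_\nu\psi(g_i)\big)\le Cp.$$
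Lemma 8, Lemma 7 and Hölder's inequality give
$$\sum a_{ij}x_i\beta_{ij}\le CE_\nu\langle Z,\phi\rangle\le CE_\nu\big[1_G\,(1+H_\lambda(\phi)/p)^{1/p'}N\big]\le C\big(E_\nu[1_GN^p]\big)^{1/p}.$$
Since $d\nu/dP\le e^{9p}$ on $G$, the right side is at most $Ce^9\|Q\|_p$. This proves (4).

**Proof of Theorem B(ii).** We use the standard decoupling and randomization inequalities [DG, Ch. 3]. They state that the $L_p$ norm of a symmetric, diagonal-free, canonical sum of order two changes by at most an absolute factor when its second sample is replaced by an independent copy and independent signs are attached to both samples. So we may consider the decoupled form, with symmetric $\zeta_i$.

Put $\zeta_i^*=\sum_k2^kX_{(i,k)}$ and $M_i=\max_k2^k|X_{(i,k)}|$. Since $\sum_k\lambda_{(i,k)}\le1$,
$$\tfrac12P(|\zeta_i|\ge2t)\le P(M_i\ge t)\le P(|\zeta_i|\ge t).$$
Also $|\zeta_i^*|\le2M_i$, and $P(|\zeta_i^*|\ge t)\ge\frac12P(M_i\ge t)$ by symmetry.

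The comparison principle [LT, Lemma 4.6] states that, for independent symmetric variables, the bounds $P(|\eta_i|>t)\le KP(|\zeta_i|>t)$ with $K\ge1$ imply $\|\sum z_i\eta_i\|_p\le K\|\sum z_i\zeta_i\|_p$. Applying it conditionally to each sample, we may replace $\zeta_i$ by $\zeta_i^*$. By symmetry and Fatou's lemma, the resulting norm is the supremum of the norms of the finite subarrays. Now apply (i). ∎

## 6. Proof of Theorem A

We first work on a finite space. Let $\Pi(z)=\sum_{x\in\eta}\varepsilon_xz(x)$, where $\eta$ is a Poisson process of intensity $pm$ and each point carries an independent sign. Let $\tilde\Pi$ be an independent copy, and put $F=(\Pi\otimes\tilde\Pi)(h)$. We show that
$$\|F\|_p\asymp A:=A_p(h;m).\tag{12}$$

### 6.1 Upper bound in (12)

Splitting the atoms of $m$ into many equal parts does not change $A$. After such a splitting, take sparse signs with weights $\lambda=pm$ and the matrix $a=h$. As the splitting is refined, $Q$ converges in law to $F$. By Fatou's lemma and Proposition 6, it suffices to bound $\Gamma_{\kappa p}$, $D_p$ and $\Delta_{\kappa p}$ by $CA$. Norms of vectors below refer to $m$.

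**Levels of a profile.** Let $x$ be a $\kappa p$-profile. Put $\alpha=x/\lambda$ and $\sigma=\lfloor\kappa^{-1}\log\alpha\rfloor$. By (3), $\sigma\le p$ and $\int\alpha\sigma\,dm\le1$. We claim that for integers $1\le r\le p$,
$$\sum_{s=r}^{\lfloor p\rfloor}s\,\big\|\alpha1_{\{\sigma\vee r=s\}}\big\|_{(s/r)'}\le C^r.\tag{13}$$
The term $s=r$ is at most $re^{2\kappa r}$. For $s>r$ put $\theta_s=2^{-s}+s\int\alpha1_{\{\sigma=s\}}dm$, so that $\sum\theta_s\le2$. Interpolation between $L_1$ and $L_\infty$ gives
$$\|\alpha1_{\{\sigma=s\}}\|_{(s/r)'}\le(\theta_s/s)^{1-r/s}e^{2\kappa r}\le(4e^{2\kappa})^r\,\theta_s/s.$$
This proves (13).

**The terms $\Gamma_{\kappa p}$ and $D_p$.** Let $u\in B_{\kappa p}(\lambda)$, let $\sigma$ be the level function of $\lambda\vee|u|$, and put $u^{(s)}=(u/\lambda)1_{\{\sigma\vee2=s\}}$. Since $|u^{(2)}|\le e^{3\kappa}$, we have $\|u^{(2)}\|_2^2\le C\int\psi(u/\lambda)\,dm\le C$. Together with (13) for $r=1$, this gives
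$$\sum_{s\ge2}s\|u^{(s)}\|_{s'}\le C.$$
Because $\sum a_{ij}u_iv_j=p^2\iint h\,(u/\lambda)\otimes(v/\lambda)\,dm\,dm$, we obtain $\Gamma_{\kappa p}\le CA$.

The same decomposition and (10) give
$$\|\langle z,X\rangle\|_p\le C\max\big\{\tfrac pr\|z\|_r:\ r\in\{2,\dots,\lfloor p\rfloor,p\}\big\}.$$
A maximum of at most $p$ terms can be taken out of an $L_p$ norm at the cost of a factor $p^{1/p}\le2$. So the row part of $D_p$ is at most $C\max_r\frac pr\||h|^r\|_{p/r,1}^{1/r}$. This is at most $CA$, because the triples $(r,p,r)$ are allowed. The column part is treated in the same way.

**The term $\Delta_{\kappa p}$.** Fix $x,y,\beta$ as in its definition, and let $\sigma_i,\tau_j$ be the levels of $x,y$. Put $\gamma_{ij}=|\beta_{ij}|/y_j\le e^{\kappa p}$ and $w_{ij}=p|a_{ij}|$. Let $\rho$ be the measure with masses $x_iy_j/p$. We must bound $\int w\gamma\,d\rho$. Conditions (b) and (c), together with (3), give
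$$\int\psi(\gamma)\,d\rho\le\kappa,\qquad\int\gamma\,\frac{\sigma\tau}p\,d\rho=\frac1{p^2}\sum_ix_i\sigma_i\sum_j|\beta_{ij}|\tau_j\le1.\tag{14}$$

For each pair $(i,j)$ define the integer
$$r=\max\big(2,\ \lfloor\kappa^{-1}\log_+\gamma\rfloor,\ \lceil\sigma\tau/p\rceil\big).$$
Then $r\le p$ and $\gamma\le e^{2\kappa r}$. We claim the pointwise inequality
$$w\gamma\le C\psi(\gamma)+C\gamma\sigma\tau/p+(Cw/r)^r.\tag{15}$$
If $r=2$, use $w\gamma\le w^2+\gamma^2$ and $\gamma^2\le C\psi(\gamma)$. If $r\ge3$, then $r\le\log\gamma$ or $r\le2\sigma\tau/p$. So the first two terms dominate $r\gamma$, which settles the case $w\le r$. If $w>r$, then $w\gamma\le re^{2\kappa r}(w/r)^r$. This proves (15).

Fix a value of $r$. For pairs with this value, the triple $(r,s,t)=(r,\sigma\vee r,\tau\vee r)$ is allowed. By the definition of $A$,
$$p\,(p/r)^r\,\big\||h|^r\big\|_{s/r,t/r}\le st\,A^r.$$
Now $d\rho=p\,(x/\lambda)\otimes(y/\lambda)\,dm\,dm$. Summing over $s,t$ and using (13) for both profiles, the integral of $(w/r)^r$ over these pairs is at most $(CA)^r$. By (14) and (15),
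$$\Delta_{\kappa p}\le C+\sum_{r\ge2}(CA)^r.$$
Both $\Delta_{\kappa p}$ and $A$ are homogeneous in $h$, so $\Delta_{\kappa p}\le CA$.

### 6.2 Lower bound in (12)

Letting $k\to\infty$ in (2), along the binomial approximation of the Poisson process, gives
$$\|\Pi(z)\|_q\ge c\,\frac qr\Big(\frac pq\Big)^{1/r}\|z\|_{L_r(m)}\qquad(2\le r\le q).\tag{16}$$
Let $Z(x)=\tilde\Pi(h(x,\cdot))$ and $\Sigma_s=\big\|\|Z\|_{L_s(m)}\big\|_p$. Applying (16) conditionally gives $\|F\|_p\ge c(p/s)\Sigma_s$. Testing $Z$ against $\varphi\in L_{s'}$ and using (16) again gives $\Sigma_s\ge c(p/t)\|h\|_{s,t}$. This handles the first supremum in $A$.

Now let $(r,s,t)$ be allowed. Put $W=|h|^r$ and $b=t/r$. Choose $\chi\ge0$ with $\|\chi\|_{b'}=1/t$ and $\|W\chi\|_{s/r}=\|W\|_{s/r,b}/t$. It suffices to prove
$$\Sigma_s\ge c\,\frac sr\Big(\frac ps\Big)^{1/r}\|W\chi\|_{s/r}^{1/r}.\tag{17}$$
Let $S=\{\chi>1\}$. We prove (17) separately for $\chi1_{S^c}$ and $\chi1_S$.

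For $\chi1_{S^c}\le1$, use $\Sigma_s^s\ge\int E|Z(x)|^s\,dm(x)$ and (16) with $q=s$.

If $S\ne\emptyset$, then $b>1$ and $m(S)\le\int_S\chi\,dm\le\int\chi^{b'}dm\le1/t$. Put $k=\lceil p/t\rceil$, so that $t/2\le p/k\le t$. On $S$, the Poisson process is a superposition of $k$ independent processes, each of total intensity at most one. From each of them keep its point if it has exactly one. Otherwise record a dummy point $\partial$, with $h(\cdot,\partial)=0$. This produces i.i.d. points $\upsilon_1,\dots,\upsilon_k$ whose law on $S$ is $\vartheta m$, where
$$\vartheta=(p/k)e^{-(p/k)m(S)}\in[t/2e,\ t].$$

Put $V=\|\sum_j\varepsilon_jh(\cdot,\upsilon_j)\|_{L_s(m)}^s$. Jensen's inequality in the signs of the discarded points gives $\Sigma_s^s\ge\|V\|_{p/s}$.

Let $g=\chi$ on $S$, and choose $g(\partial)\in[0,1]$ so that $Eg(\upsilon_1)=1$. Then $Eg^{b'}\le2$. The condition $st\le pr$ says exactly that $b\le p/s$. Interpolation between $L_1$ and $L_{b'}$ therefore gives
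$$\Big\|\prod_jg(\upsilon_j)\Big\|_{(p/s)'}\le2^{kbs/p}\le2^s.$$
By Hölder's inequality, $\Sigma_s^s\ge2^{-s}E[V\prod_jg(\upsilon_j)]$.

Under the tilted law the points $\upsilon_j$ are still i.i.d. Moreover $r\ge st/p\ge s/k$, so (2) applies for each $x$ with $q=s$ and this $r$. Hence
$$E\Big[V\prod_jg(\upsilon_j)\Big]\ge\Big(\frac{cs}r\Big)^s\int\Big(\frac{k\vartheta}s\,W(\chi1_S)\Big)^{s/r}dm.$$
Since $k\vartheta\ge p/e$, this proves (17), and with it (12).

### 6.3 From (12) to Theorem A

**U-statistics on a finite space.** Let $U_n=\sum_{i\ne j}h(\xi_i,\xi_j)$, and put
$$\Phi(k,l)=\Big\|\sum_{i\le k,\ j\le l}\varepsilon_i\tilde\varepsilon_j\,h(\xi_i,\tilde\xi_j)\Big\|_p.$$
The function $\Phi$ is nondecreasing in each argument, and $\Phi(k,l)\le\lceil k/n\rceil\lceil l/n\rceil\,\Phi(n,n)$ for all $k,l,n$.

By decoupling and randomization, $\|U_n\|_p$ is comparable to the norm of the sum defining $\Phi(n,n)$ with its diagonal removed. That norm is at most $2\Phi(n,n)$, because the diagonal is the average of the full sum over simultaneous sign changes of $(\varepsilon_i,\tilde\varepsilon_i)$. It is at least $\Phi(\lfloor n/2\rfloor,\lfloor n/2\rfloor)\ge\Phi(n,n)/9$, by restriction to an off-diagonal block. Thus $\|U_n\|_p\asymp\Phi(n,n)$.

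Take $m=\frac npe^{-p/n}\mu$. Then $\|F\|_p^p=E\,\Phi(N,\tilde N)^p$, where $N,\tilde N$ are independent Poisson variables with mean $ne^{-p/n}$. We have
$$E(1+N/n)^p\le Ee^{pN/n}=\exp\big(n(1-e^{-p/n})\big)\le e^p.$$
Also $P(N\ge n)\ge e^{-p}/2$. Indeed, a Poisson variable with mean $n$ is at least $n$ with probability at least $1/2$. Thinning with retention probability $e^{-p/n}$ keeps $n$ given points with probability $e^{-p}$.

Hence $\|F\|_p\asymp\Phi(n,n)$, which proves (i) on finite spaces.

**Poisson integrals on a finite space.** Sample $n$ points from $\Lambda/n$, completed to a probability measure by a dummy point. Put $e_x=1_{\{x\}}-\Lambda(\{x\})/n$, and consider the canonical kernel $\sum_{x,y}h(x,y)\,e_x\otimes e_y$. As $n\to\infty$, its U-statistic converges in law to $I_2(h)$. Its randomized decoupled version converges in law to $F$ with $m=\Lambda/p$. All moments are bounded in $n$, so they converge as well. Therefore $\|I_2(h)\|_p\asymp\|F\|_p$, which proves (ii) on finite spaces.

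**General spaces.** Choose refining finite partitions of increasing sets of finite measure, so that the block averages $h_k$ of $h$ converge to $h$ in $L_2$ and almost everywhere. In case (i), partition the whole space, so that $h_k$ is canonical.

The statistic with kernel $h_k$ is a conditional expectation of the one with kernel $h$. Its $L_p$ norm therefore increases to that of the latter. Jensen's inequality gives $A_p(h_k;m)\le A_p(h;m)$. Convergence in $L_2$ and Fatou's lemma give $A_p(h;m)\le\liminf_kA_p(h_k;m)$. Theorem A follows. ∎

**Proof of the Corollary.** Expanding the integral gives
$$2nJ_{n,2}(f)=U_n-2\sum_ig(\xi_i)-nf_0.$$
Resample each $\xi_i$ independently with probability $1-\theta$, and average over the resampling. This operator is a contraction on $L_p$, and it multiplies the three terms by $\theta^2$, $\theta$ and $1$. Taking $\theta=0,\frac12,1$ shows that each term has norm at most $C$ times the norm of the sum. This proves the moment formula.

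Suppose $|f|\le1$ and $A_p\ge n$. The last two terms are together bounded by $5n$, so $n\|J_{n,2}\|_p\asymp A_p$. Every row and column of the randomized decoupled sum is bounded by $4n$. So (8) gives $n\|J_{n,2}\|_{2p}\le C(A_p+n)\le CA_p$. The two tail bounds now follow from the Markov and Paley–Zygmund inequalities. ∎
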